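\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem{as}{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{Sharp lower deviations for the maximum\\ of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that the rightmost particle of a supercritical branching random walk lies far below its typical position. In the Schr\"oder case we determine this probability up to a constant factor, for all times, all levels and all step distributions. Under moment and non-lattice conditions we obtain asymptotic equivalents, which refine the large deviation principle of Gantert and H\"ofelsauer. They cover moderate deviations, both sides of a critical speed, and the transition between the two sides. In the B\"ottcher case we find the order of the logarithm of the probability for every step distribution, and an equivalent of the logarithm for steps that are unbounded below.
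\end{abstract}

\section{Introduction}
Consider a branching random walk in discrete time, started from one particle at the origin. Particles reproduce independently according to an offspring law $(p(k))_{k\in\N_0}$ with mean $m>1$. Each child is displaced from its parent by an independent copy of a real random variable $X$. Write $D_n$ for the $n$-th generation and $S_u$ for the position of a particle $u$. The object of this paper is
\[
M_n=\max_{u\in D_n}S_u ,
\]
under the law $\P^*$ of the process conditioned on survival. If $X$ has exponential moments, then $M_n/n$ converges to a constant $x^*$, by the work of Hammersley \cite{H74}, Kingman \cite{K75} and Biggins \cite{B76}. The second order term is logarithmic \cite{ABR09,HS09,M16}, and A\"id\'ekon \cite{A13} proved that the recentred maximum converges in law.

Gantert and H\"ofelsauer \cite[Theorem 3.2]{GH18} established a large deviation principle for $M_n/n$ in the Schr\"oder case $p(0)+p(1)>0$. For $x<x^*$ it reads
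\begin{equation}\label{GH}
\P^*(M_n\le xn)=e^{-nH(x)+o(n)},\qquad
H(x)=\inf_{t\in(0,1]}\Bigl\{t\rho+tI\Bigl(\frac{x-(1-t)x^*}{t}\Bigr)\Bigr\},
\end{equation}
with $\rho$ and $I$ as in Section~\ref{sec:ass}. We replace \eqref{GH} by sharp estimates. Theorem~\ref{thm:bounds} gives $\P^*(M_n\le y)$ up to a constant factor, without any assumption on $X$. Theorems~\ref{thm:above} and~\ref{thm:below} give asymptotic equivalents. Theorem~\ref{thm:boettcher} treats the B\"ottcher case $p(0)+p(1)=0$, again for arbitrary steps.

Upper deviations are already known precisely, see Luo \cite{L24} and Chataignier and Luo \cite{CL26}. For lower deviations in discrete time, the earlier results that we know of are on a logarithmic scale. Hu \cite{H16} considered deviations of size $o(\log n)$, for more general reproduction laws. Chen and He \cite{CH20} extended this to deviations of size $O(n)$. They also treated the B\"ottcher case for three families of steps: they found the leading term of the logarithm of the probability for Weibull left tails, and that of the iterated logarithm for Gumbel left tails and for steps bounded below. Stretched exponential steps are studied in \cite{DGH20}, and random environments in \cite{Hou26}.

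More is known in continuous time. Derrida and Shi \cite{DS17} found a phase transition in the rate function and predicted a power law prefactor. Chen, He and Mallein \cite{CHM20} proved this prediction for binary branching Brownian motion, and also treated the critical speed. Theorems~\ref{thm:above} and~\ref{thm:below} are the counterparts of their estimates for branching random walks.

The main step in our proofs is a comparison of the nonlinear recursion for $\P^*(M_n\le y)$ with its linearisation. The distribution function is a supersolution of the linear recursion. We show that an explicit convex function of it is a subsolution, see Lemma~\ref{lem:compare}. This function is a substitute for the solution of Schr\"oder's equation, which is classical for Galton--Watson processes \cite[Chapter 1, Section 11]{AN72}. To obtain equivalents we then decompose at the most recent common ancestor of $D_n$. This adapts the decomposition at the first branching time in \cite{DS17,CHM20}.

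We now fix some notation. Let $Z_n=|D_n|$, and put $M_n=-\infty$ if $Z_n=0$. Let $F$ be the distribution function of $X$, and let $(S_n)_{n\in\N_0}$ be a random walk with $S_0=0$ and steps distributed as $X$. In expressions such as $X+M_n$ the summands are independent. The median of the maximum is
\[
\mu_n=\inf\{y\in\R\colon \P^*(M_n\le y)\ge 1/2\},
\]
so $\mu_0=0$. We write $\tau_n$ for the generation of the most recent common ancestor of $D_n$, with $\tau_n=n$ if $Z_n=1$. The letters $c,C$ denote positive constants which may change from line to line. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio is eventually bounded away from $0$ and $\infty$. Finally, $t_+^0$ means $1$ for $t>0$ and $0$ otherwise.

Section~\ref{sec:ass} contains the assumptions and Section~\ref{sec:res} the results. Three preparatory lemmas follow in Section~\ref{sec:pre}, and the theorems are proved in Section~\ref{sec:proofs}.

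\section{Rate functions and assumptions}\label{sec:ass}
The only standing assumption is $1<m\le\infty$. Each result lists the further assumptions that it needs.

\subsection{The Galton--Watson process}
Let $f$ be the generating function of the offspring law and $q<1$ the extinction probability. Set
\[
\gamma=f'(q)\in[0,1),\qquad \rho=-\log\gamma,\qquad k^*=\min\{k\ge1\colon p(k)>0\}.
\]
\begin{as}\label{as:schroeder}
We have $p(0)+p(1)>0$, or equivalently $\gamma>0$.
\end{as}

\subsection{The random walk}
\begin{as}\label{as:cramer}
The mean $m$ is finite. The step $X$ is centred and not constant, and $\E[e^{tX}]<\infty$ for all $t$ in a neighbourhood of $0$.
\end{as}
Under this assumption let $I(x)=\sup_{t\in\R}(tx-\log\E[e^{tX}])$ and $x^*=\sup\{x\colon I(x)\le\log m\}$. Then $x^*\in(0,\infty)$ and $M_n/n\to x^*$ holds $\P^*$-a.s.\ \cite{B76}. In particular $\mu_n/n\to x^*$. For $\lambda\ge0$ define
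\[
\psi(\lambda)=\log\E[e^{-\lambda X}],\qquad \chi(\lambda)=\psi(\lambda)+\lambda x^*-\rho .
\]
Let $\lambda_+=\sup\{\lambda\colon\psi(\lambda)<\infty\}$ and $x_-=-\lim_{\lambda\uparrow\lambda_+}\psi'(\lambda)$. For $x\in(x_-,0)$, let $\lambda(x)\in(0,\lambda_+)$ be the solution of $\psi'(\lambda)=-x$.

\begin{as}\label{as:beta}
There is $\beta\in(0,\lambda_+)$ with $\chi(\beta)=0$.
\end{as}
This exponent also appears in \cite{H16,CH20}. In the Schr\"oder case it exists whenever $\lambda_+=\infty$ or $\psi(\lambda_+)=\infty$, and then $x_-=\operatorname{ess\,inf}X$. Since $\chi$ is convex and $\chi(0)=-\rho$, we have $\chi<0$ on $[0,\beta)$ and $\chi>0$ on $(\beta,\lambda_+)$. Put
\[
x_c=-\psi'(\beta),\qquad v=x^*-x_c=\chi'(\beta)>0,\qquad \sigma^2=\psi''(\beta).
\]
The rate function in \eqref{GH} equals $\beta(x^*-x)$ for $x_c\le x<x^*$, and $\rho+I(x)$ for $x\le x_c$.

\subsection{The typical position of the maximum}
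For a constant $\kappa\ge0$ let $m_n=x^*n-\kappa\log(n+1)$.
\begin{as}\label{as:median}
For some $\kappa\ge0$ the sequence $\mu_n-m_n$ is bounded.
\end{as}
\begin{as}\label{as:conv}
The step $X$ is non-lattice, and under $\P^*$ the variables $M_n-m_n$ converge in law to a distribution function $w$ on $\R$.
\end{as}
These two assumptions hold in the usual setting.
\begin{theorem}[\cite{M16,A13}]\label{thm:known}
Let Assumption~\ref{as:cramer} hold and let $\E[Z_1(\log_+Z_1)^2]<\infty$. Suppose that $\Lambda(t)=\log\E[e^{tX}]$ is finite near some $\theta>0$ with $\theta\Lambda'(\theta)-\Lambda(\theta)=\log m$. Put $\kappa=3/(2\theta)$. Then $M_n-m_n$ is tight under $\P^*$, so Assumption~\ref{as:median} holds. If $X$ is non-lattice, then Assumption~\ref{as:conv} holds as well.
\end{theorem}
This is \cite[Theorem 1.1]{M16} and \cite[Theorem 1.1]{A13}, applied to the positions $\theta(S_u-x^*n)$, $u\in D_n$. For independent steps, the integrability conditions of these papers follow from Jensen's inequality for $t\mapsto t(\log_+t)^2$.

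\section{Results}\label{sec:res}
We begin with an estimate that is uniform in $n$, in $y$ and in the law of $X$. Let $Y$ be the maximum of $k^*$ independent copies of $X$, and define
\[
\Sigma_n(y)=\sum_{j=0}^{n-1}\gamma^j\,\P(S_j+\mu_{n-j}\le y)+\gamma^n\,\P(S_{n-1}+Y\le y).
\]
\begin{theorem}\label{thm:bounds}
Let Assumption~\ref{as:schroeder} hold. There is a constant $C$, depending only on the offspring law, such that for every step distribution, every $n\ge1$ and every $y\in\R$,
\[
C^{-1}\Sigma_n(y)\le\P^*(M_n\le y)\le C\,\Sigma_n(y).
\]
\end{theorem}
The $j$-th summand corresponds to the strategy found in \cite{GH18}. A single line of descent survives for $j$ generations and moves down, and afterwards the process behaves typically. The choice $j=tn$ leads to the expression under the infimum in \eqref{GH}. The theorem says that all other ways of keeping the maximum low change the probability by at most a constant factor.

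We turn to equivalents. Let $\xi$ be a standard normal variable and set
\[
\Xi_n(y)=e^{-\beta(x^*n-y)}\;\E\biggl[\Bigl(\frac{y-x_cn+\sigma\sqrt n\,\xi}{v}\Bigr)_+^{\beta\kappa}\biggr].
\]
\begin{theorem}\label{thm:above}
Let Assumptions~\ref{as:schroeder}--\ref{as:median} hold. Suppose that
\[
m_n-y_n\to\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{y_n-x_cn}{\sqrt n}>-\infty .
\]
Then $\P^*(M_n\le y_n)\asymp\Xi_n(y_n)$. If Assumption~\ref{as:conv} also holds, then $\P^*(M_n\le y_n)\sim C^*\,\Xi_n(y_n)$, where
\[
C^*=\frac1v\int_\R e^{-\beta z}\bigl(w(z)-\gamma\,\E[w(z+x^*-X)]\bigr)\,dz\in(0,\infty).
\]
\end{theorem}

\begin{theorem}\label{thm:below}
Let Assumptions~\ref{as:schroeder}--\ref{as:beta} hold. For $\lambda\in(\beta,\lambda_+)$ the limit
\[
\Phi(\lambda)=\lim_{n\to\infty}\frac{\E^*[e^{-\lambda M_n}]}{(\gamma\,\E[e^{-\lambda X}])^n}
\]
exists in $(0,\infty)$. Let $y_n/n\to x\in(x_-,x_c]$. If $x=x_c$, suppose in addition that Assumption~\ref{as:median} holds and that $(x_cn-y_n)/\sqrt n\to\infty$. Then
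\[
\P^*(M_n\le y_n)\sim\Phi\bigl(\lambda(y_n/n)\bigr)\,\gamma^n\,\P(S_n\le y_n).
\]
\end{theorem}
Every sequence with $m_n-y_n\to\infty$ and $\liminf y_n/n>x_-$ has a subsequence to which one of the two theorems applies. So no regime is left out in this range. For linear levels, the theorems and \eqref{petrov} below give the following refinement of \eqref{GH}.

\begin{corollary}\label{cor}
Under Assumptions~\ref{as:schroeder}--\ref{as:conv},
\[
e^{nH(x)}\,\P^*(M_n\le xn)\sim
\begin{cases}
C^*\bigl(\frac{x-x_c}{v}\bigr)^{\beta\kappa}\,n^{\beta\kappa}&\text{for }x_c<x<x^*,\\[4pt]
C^*\bigl(\frac{\sigma}{v}\bigr)^{\beta\kappa}\,\E[\xi_+^{\beta\kappa}]\,n^{\beta\kappa/2}&\text{for }x=x_c,\\[4pt]
\dfrac{\Phi(\lambda(x))}{\lambda(x)\sqrt{2\pi\psi''(\lambda(x))}}\,n^{-1/2}&\text{for }x_-<x<x_c.
\end{cases}
\]
Moreover, $\P^*(M_n\le m_n-\ell_n)\sim C^*e^{-\beta\ell_n}$ whenever $\ell_n\to\infty$ and $\ell_n=o(n)$.
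\end{corollary}

Next we consider the B\"ottcher case, in which $\P^*=\P$. Write $b=k^*\ge2$ and $R(z)=-\log F(z)$. A \emph{plan} for $(n,y)$ is a real sequence $\mathbf z=(z_1,\dots,z_k)$ of length $k\in\{0,\dots,n\}$ with $z_1+\dots+z_k+\mu_{n-k}\le y$. Define
\[
\cost(\mathbf z)=\sum_{j=1}^kb^j\bigl(1+R(z_j)\bigr),\qquad J_n(y)=\inf\{\cost(\mathbf z)\colon \mathbf z\text{ is a plan for }(n,y)\}.
\]
A plan encodes the strategy used in \cite{CH20}: the tree is $b$-ary for $k$ generations, and all steps in generation $j$ are at most $z_j$.

\begin{theorem}\label{thm:boettcher}
Let $p(0)=p(1)=0$.
\begin{itemize}
\item[(a)] There is a constant $C$, depending only on the offspring law, such that for every step distribution, every $n\ge1$ and every $y<\mu_n$,
\[
C^{-1}J_n(y)\le-\log\P(M_n\le y)\le C\,J_n(y).
\]
\item[(b)] Suppose that $X$ is unbounded below and that $\sup_n(\mu_{n+1}-\mu_n)<\infty$. If $\mu_n-y_n\to\infty$, then $-\log\P(M_n\le y_n)\sim J_n(y_n)$.
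\end{itemize}
\end{theorem}
The condition on the medians in (b) follows from Assumption~\ref{as:median}. No regularity of the left tail is needed. To illustrate (a), suppose that Assumptions~\ref{as:cramer} and~\ref{as:median} hold and that $X$ has an atom at $-L=\operatorname{ess\,inf}X$. Then $J_n(y)\asymp b^k$, where $k$ is the least integer with $\mu_{n-k}-kL\le y$. Hence, for $-L<x<x^*$,
\[
-\log\P(M_n\le xn)\asymp n^{-\kappa\zeta}e^{\zeta(x^*-x)n},\qquad \zeta=\frac{\log b}{x^*+L}.
\]
Chen and He \cite{CH20} determined this quantity up to a factor $e^{o(n)}$.

\begin{remark}
In three situations we obtain the order of magnitude but no equivalent.
\begin{itemize}
\item[(a)] If Assumption~\ref{as:cramer} or~\ref{as:beta} fails, or if $x\le x_-$, we only have Theorem~\ref{thm:bounds}.
\item[(b)] For lattice steps, Theorem~\ref{thm:above} holds only up to constants. Theorem~\ref{thm:below} is exact also for lattice steps.
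\item[(c)] In the B\"ottcher case with steps bounded below, we only have Theorem~\ref{thm:boettcher}(a).
\end{itemize}
The independence of the steps of siblings is used throughout.
\end{remark}

\section{Preliminaries}\label{sec:pre}
In the first two lemmas we work under Assumption~\ref{as:schroeder} alone. Define
\[
U_n(y)=\P^*(M_n\le y),\qquad V_n(y)=\E[U_{n-1}(y-X)],\qquad G_n(y)=\P^*(M_n\le y,\ \tau_n=0).
\]
Let $q_n=\P(Z_n=0)$ and
\[
\gamma_n=f'(q_{n-1}),\qquad \pi_k=\prod_{i>k}\frac{\gamma_i}{\gamma}.
\]
The sequence $\gamma_n$ is nondecreasing, and $\gamma_2=f'(p(0))>0$. By convexity $0\le q-q_n\le\gamma^n$. Since $f''(q)<\infty$, it follows that
\begin{equation}\label{gamman}
0\le\gamma-\gamma_n\le C\gamma^n .
\end{equation}
Hence $\pi_1>0$ and $\pi_k\uparrow1$. Finally, let $g(s)=\gamma s+(1-\gamma)s^2$.

\begin{lemma}\label{lem:rec}
For $n\ge1$ we have
\begin{equation}\label{rec}
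U_n=\gamma_nV_n+G_n,\qquad U_n\le g(V_n),\qquad f(V_n)\le q+(1-q)U_n .
\end{equation}
Furthermore, for $0\le k\le n$,
\begin{equation}\label{mrca}
\P^*(M_n\le y,\ \tau_n=n-k)=\frac{\pi_k}{\pi_n}\,\gamma^{n-k}\int_\R\P(S_{n-k}\le y-z)\,dG_k(z).
\end{equation}
\end{lemma}
\begin{proof}
The process survives with $\tau_n\ge1$ if and only if one child of the root survives forever and the other children have no descendants in generation $n$. Since $\sum_ip(i)\,i\,q_{n-1}^{i-1}=\gamma_n$, we obtain for $j\ge1$
\[
\P^*(M_n\le y,\ \tau_n=j)=\gamma_n\int\P^*(M_{n-1}\le y-z,\ \tau_{n-1}=j-1)\,dF(z).
\]
Summing over $j$ gives the identity in \eqref{rec}, and iterating gives \eqref{mrca}.

Fix $y$, write $s=V_n(y)$, and let $r=\P(X+M_{n-1}\le y,\text{ extinction})\le q$. Then $\P(X+M_{n-1}\le y)=r+(1-q)s$. Conditioning on the first generation shows that
\[
(1-q)U_n(y)=f\bigl(r+(1-q)s\bigr)-f(r).
\]
By convexity, $U_n(y)\le\bigl(f(q+(1-q)s)-q\bigr)/(1-q)$. The right hand side is a power series in $s$ whose coefficients are nonnegative and sum to $1$. Its constant coefficient is $0$ and its linear coefficient is $\gamma$. It is therefore at most $g(s)$.

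For all $z$ we have
\[
\P^*(M_{n-1}>z)=\frac{\E[1-q^{Z_{n-1}};\,M_{n-1}>z]}{1-q}\ge\P(M_{n-1}>z).
\]
Thus $r+(1-q)s\ge s$. Together with $f(r)\le q$, this gives the last inequality in \eqref{rec}.
\end{proof}

For $s\in[0,1)$ define
\[
Q(s)=s(1-s)^{-1/\gamma}.
\]
This function is convex and increasing, with $Q(0)=0$ and $Q'(0)=1$. We have $1-g(s)=(1-s)(1+(1-\gamma)s)$, so Bernoulli's inequality yields
\begin{equation}\label{schroeder}
Q(g(s))=\gamma\,Q(s)\,\frac{1+\gamma^{-1}(1-\gamma)s}{(1+(1-\gamma)s)^{1/\gamma}}\le\gamma\,Q(s).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $1\le K\le n$ and $y\in\R$, and let $T\le n-K$ be a stopping time of the random walk.
\begin{itemize}
\item[(a)] We have $U_n(y)\ge\pi_K\,\E[\gamma^TU_{n-T}(y-S_T)]$.
\item[(b)] Let $a\in(0,1)$, and suppose that $V_{n-j}(y-S_j)\le a$ on $\{T>j\}$ for all $j$. Then $U_n(y)\le Q'(a)\,\E[\gamma^TU_{n-T}(y-S_T)]$.
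\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{rec}, the process $\gamma_n\cdots\gamma_{n-j+1}\,U_{n-j}(y-S_j)$ is a supermartingale in $j$. For $j\le n-K$ the product in front is at least $\pi_K\gamma^j$. Optional stopping gives (a).

For (b), let $Q_a$ be equal to $Q$ on $[0,a]$ and to the tangent of $Q$ at $a$ on $[a,1]$. Then $Q_a$ is convex and increasing, and $s\le Q_a(s)\le Q'(a)s$. Suppose that $s=V_k(z)\le a$. Then $U_k(z)\le g(s)\le a$, and \eqref{schroeder} and Jensen's inequality give
\[
Q_a(U_k(z))\le Q(g(s))\le\gamma\,Q_a(s)\le\gamma\,\E\bigl[Q_a(U_{k-1}(z-X))\bigr].
\]
So the process $\gamma^jQ_a(U_{n-j}(y-S_j))$, stopped at $T$, is a submartingale. Therefore
\[
U_n(y)\le Q_a(U_n(y))\le\E\bigl[\gamma^TQ_a(U_{n-T}(y-S_T))\bigr]\le Q'(a)\,\E[\gamma^TU_{n-T}(y-S_T)].\qedhere
\]
\end{proof}

We also need precise large deviations for the random walk, under Assumption~\ref{as:cramer}. If $X$ is non-lattice, put $\alpha(\lambda)=1/\lambda$ and $\mathbb L_j=\R$. If $X$ takes values in $x_0+h\Z$ with maximal span $h$, put $\alpha(\lambda)=h/(1-e^{-\lambda h})$ and $\mathbb L_j=jx_0+h\Z$. Note that $S_j\in\mathbb L_j$, and $M_j\in\mathbb L_j$ on survival. The Bahadur--Rao theorem, in the uniform version of Petrov \cite{P65}, states that
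\begin{equation}\label{petrov}
\P(S_j\le xj)\sim\frac{\alpha(\lambda(x))}{\sqrt{2\pi j\,\psi''(\lambda(x))}}\,e^{-jI(x)}\qquad\text{as }j\to\infty,
\end{equation}
uniformly for $x$ in compact subsets of $(x_-,0)$ with $xj\in\mathbb L_j$.

\begin{lemma}\label{lem:rw}
Let Assumption~\ref{as:cramer} hold and let $B>0$. The following estimates hold uniformly for $\lambda$ in a compact subset of $(0,\lambda_+)$.
\begin{itemize}
\item[(a)] For all $j\ge0$ and $z\in\R$ we have $\P(S_j\le z)\le C(j+1)^{-1/2}e^{j\psi(\lambda)+\lambda z}$.
\item[(b)] As $j\to\infty$, uniformly for $z\in\mathbb L_j$ with $|z+j\psi'(\lambda)|\le B\sqrt j$,
\[
\P(S_j\le z)\sim\frac{\alpha(\lambda)}{\sqrt{2\pi j\,\psi''(\lambda)}}\exp\Bigl(j\psi(\lambda)+\lambda z-\frac{(z+j\psi'(\lambda))^2}{2j\,\psi''(\lambda)}\Bigr).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\P_\lambda$ be the law of the walk with step distribution $e^{-\lambda x-\psi(\lambda)}dF(x)$. Then
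\[
\P(S_j\le z)=e^{j\psi(\lambda)+\lambda z}\,\E_\lambda[e^{\lambda(S_j-z)};\,S_j\le z].
\]
By the Berry--Esseen theorem, $S_j$ falls into any given unit interval with $\P_\lambda$-probability at most $C(j+1)^{-1/2}$. Summing over the unit intervals below $z$ proves (a). At the point $-\psi'(\lambda)$ we have $I=\lambda\psi'(\lambda)-\psi(\lambda)$, $I'=-\lambda$ and $I''=1/\psi''(\lambda)$. So (b) follows from \eqref{petrov} by Taylor expansion.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Two-sided bounds in the Schr\"oder case}
\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $T'$ be the first $j\in\{0,\dots,n-1\}$ with $S_j+\mu_{n-j}\le y$, and $T'=\infty$ if there is none. Put $T=\min\{T',n-1\}$. Summing a geometric series gives
\begin{equation}\label{geom}
\E[\gamma^{T'}]\le\sum_{j=0}^{n-1}\gamma^j\,\P(S_j+\mu_{n-j}\le y)\le\frac{\E[\gamma^{T'}]}{1-\gamma}.
\end{equation}
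Moreover, $U_1(z)=\E[(1-q^{Z_1})F(z)^{Z_1}]/(1-q)$, and hence
\begin{equation}\label{U1}
p(k^*)\,\P(Y\le z)\le U_1(z)\le\P(Y\le z).
\end{equation}

On $\{T'<\infty\}$ we have $U_{n-T}(y-S_T)\ge1/2$. We apply Lemma~\ref{lem:compare}(a) with $K=1$, first to $T$ and then to the constant time $n-1$. This gives
\[
U_n(y)\ge\frac{\pi_1}2\,\E[\gamma^{T'}]\qquad\text{and}\qquad U_n(y)\ge\pi_1\gamma^{n-1}\,\E[U_1(y-S_{n-1})].
\]
The lower bound now follows from \eqref{geom} and \eqref{U1}.

On $\{T>j\}$ we have $U_{n-j}(y-S_j)<1/2$. By the last inequality in \eqref{rec}, this implies $V_{n-j}(y-S_j)\le a$, where $a\in(0,1)$ solves $f(a)=(1+q)/2$. Lemma~\ref{lem:compare}(b) yields
\[
U_n(y)\le Q'(a)\bigl(\E[\gamma^{T'}]+\gamma^{n-1}\,\E[U_1(y-S_{n-1})]\bigr),
\]
and \eqref{geom} and \eqref{U1} give the upper bound. All constants depend only on the offspring law.
\end{proof}

\subsection{Equivalents in the Schr\"oder case}
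Throughout this subsection Assumptions~\ref{as:schroeder}--\ref{as:beta} hold. We will insert Lemma~\ref{lem:rw} into \eqref{mrca}, and for this we need to control
\[
L_k(\lambda)=\int_\R e^{-\lambda z}\,dG_k(z)=\lambda\int_\R e^{-\lambda z}G_k(z)\,dz,\qquad
\omega_k(\lambda)=L_k(\lambda)\,e^{-k(\psi(\lambda)-\rho)} .
\]

\begin{lemma}\label{lem:laplace}
\begin{itemize}
\item[(a)] We have $\omega_k(\lambda)\le Ce^{-ck}$, uniformly for $\lambda$ in a compact subset of $(\beta,\lambda_+)$.
\item[(b)] Under Assumption~\ref{as:median} there is $\delta>0$ such that $c\le e^{\lambda m_k}L_k(\lambda)\le C$ for all $k\ge0$ and $|\lambda-\beta|\le2\delta$. Consequently, for $|\lambda-\beta|\le\delta$ and $r\ge0$,
\begin{equation}\label{tail}
\int_{|z-m_k|>r}e^{-\lambda z}\,dG_k(z)\le Ce^{-\delta r}L_k(\lambda).
\end{equation}
\item[(c)] Under Assumptions~\ref{as:median} and~\ref{as:conv} we have $C^*\in(0,\infty)$ and $e^{\beta m_k}L_k(\beta)\to\beta vC^*$.
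\end{itemize}
\end{lemma}
\begin{proof}
Let $N_k(\lambda)=\E^*[e^{-\lambda M_k}]$. Since $Y$ dominates $X$, Theorem~\ref{thm:bounds} gives $U_k(y)\le C\sum_{j=0}^k\gamma^j\P(S_j+\mu_{k-j}\le y)$. Integrating against $\lambda e^{-\lambda y}dy$, we get
\begin{equation}\label{Nk}
N_k(\lambda)\le C\sum_{j=0}^ke^{j\chi(\lambda)}e^{-\lambda(jx^*+\mu_{k-j})}.
\end{equation}
For $k\ge2$, \eqref{rec} shows that $G_k\le(\gamma-\gamma_k)V_k+V_k^2$ and $V_k\le U_k/\gamma_2$. By \eqref{gamman},
\[
G_k\le C(\gamma^kU_k+U_k^2).
\]
This also holds for $k\le1$, because $G_k\le U_k$. Now $U_k^2$ is the distribution function of the maximum of two independent copies of $M_k$, and this maximum is at least their average. Therefore
\begin{equation}\label{Lk}
L_k(\lambda)\le C\bigl(\gamma^kN_k(\lambda)+N_k(\lambda/2)^2\bigr).
\end{equation}

(a) Since $\mu_k/k\to x^*$, \eqref{Nk} gives $N_k(\lambda)\le\exp(k\chi(\lambda)_+-\lambda x^*k+o(k))$, locally uniformly in $\lambda\in(0,\lambda_+)$. Let $\lambda>\beta$. Then $\chi(\lambda)>0$, and $2\chi(\lambda/2)\le\chi(\lambda)-\rho$ by convexity. So \eqref{Lk} yields
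\[
\omega_k(\lambda)=L_k(\lambda)\,e^{\lambda x^*k-k\chi(\lambda)}\le\exp\bigl(-k\min\{\rho,\chi(\lambda)\}+o(k)\bigr).
\]

(b) As $\kappa\ge0$, we have $jx^*+\mu_{k-j}\ge m_k-C$. Hence $N_k(\lambda)\le Ce^{-\lambda m_k}\sum_{j\le k}e^{j\chi(\lambda)}$. Choose $\delta$ so small that $2\delta<\beta$, $\beta+2\delta<\lambda_+$ and $\chi(\beta+2\delta)<\rho$. For $|\lambda-\beta|\le2\delta$, both $\gamma^k\sum_{j\le k}e^{j\chi(\lambda)}$ and $\sum_{j\le k}e^{j\chi(\lambda/2)}$ are uniformly bounded. The upper bound follows from \eqref{Lk}.

The lower bound is trivial for $k=0$. For $k\ge1$, fix $i\ge2$ with $p(i)>0$ and $z_0$ with $F(z_0)\ge1/2$. Considering the event that the root has $i$ children which all survive forever, we find
\[
G_k(\mu_{k-1}+z_0)\ge p(i)(1-q)^{i-1}4^{-i}.
\]
Since $\mu_{k-1}+z_0\le m_k+C$, the lower bound follows. Finally, the integral in \eqref{tail} is at most $e^{-\delta r}\bigl(e^{\delta m_k}L_k(\lambda+\delta)+e^{-\delta m_k}L_k(\lambda-\delta)\bigr)$.

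(c) We have $G_k=U_k-\gamma_kV_k$, with $\gamma_k\to\gamma$ and $m_k-m_{k-1}\to x^*$. So, for almost every $z$,
\[
G_k(m_k+z)\to w(z)-\gamma\,\E[w(z+x^*-X)].
\]
By (b) and Markov's inequality, $e^{-\beta z}G_k(m_k+z)\le Ce^{-\delta|z|}$. Dominated convergence gives the limit, and it is positive and finite by (b).
\end{proof}

In the next two proofs we write $y=y_n$ and $P_j=\P^*(M_n\le y,\ \tau_n=j)$. In the lattice case we round $y$ down to $\mathbb L_n$. This changes neither $\P^*(M_n\le y)$ nor $\P(S_n\le y)$, and it changes $\Xi_n(y)$ by a bounded factor. In \eqref{mrca} we then have $y-z\in\mathbb L_{n-k}$.

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Put $\nu=\beta\kappa$ and $E_n=e^{-\beta(x^*n-y)}$. Define
\[
j_0=\frac{m_n-y}{v},\qquad t_j=\frac{j-j_0}{\sqrt{j_0}},\qquad N=(n-j_0)_++\sqrt{j_0}.
\]
Since $j_0\to\infty$, we may assume $j_0\ge1$. For $0\le j\le n$ let $k=n-j$ and $d_j=jx^*+m_k-y$. Then
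\begin{equation}\label{dj}
e^{-\beta d_j}=E_n(k+1)^\nu,\qquad 0\le d_j-vj_0=\kappa\log\frac{n+1}{k+1}\le\kappa\log(j+1).
\end{equation}

\textbf{1. Step}: a uniform bound.

Let $|u|\le\delta$. We use Lemma~\ref{lem:rw}(a) and Lemma~\ref{lem:laplace}(b) with $\lambda=\beta+u$ in \eqref{mrca}. As $\chi(\beta+u)\le vu+Cu^2$, this gives
\[
P_j\le\frac{C}{\sqrt{j+1}}\,e^{j\chi(\lambda)-\lambda d_j}\le\frac{C}{\sqrt{j+1}}\exp\bigl(-\beta d_j+u(vj-d_j)+Cju^2\bigr).
\]
Take $u=-\delta\operatorname{sgn}(j-j_0)/\sqrt{j+1}$. By \eqref{dj},
\[
P_j\le CE_n\frac{(k+1)^\nu}{\sqrt{j+1}}\exp\Bigl(-\delta v\frac{|j-j_0|}{\sqrt{j+1}}\Bigr).
\]
We have $k+1\le N(1+|t_j|)$ and $j+1\le2j_0(1+|t_j|)$. Distinguishing $j\ge j_0/2$ from $j<j_0/2$, we also get $j_0/(j+1)\le4(1+|t_j|)^2$. Hence, for all $0\le j\le n$,
\begin{equation}\label{envelope}
P_j\le CE_nN^\nu j_0^{-1/2}\exp\bigl(-c\sqrt{|t_j|}\bigr).
\end{equation}

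\textbf{2. Step}: the main terms.

Fix $B,\eps>0$, and consider the indices $j$ with $|t_j|\le B$ and $k\ge\eps\sqrt{j_0}$. Uniformly over them, $j\sim j_0$ and $k\to\infty$, so $\pi_k/\pi_n\to1$. If $|z-m_k|\le j^{1/4}$, then \eqref{dj} gives
\[
y-z-jx_c=vj-d_j+O(j^{1/4})=(vt_j+o(1))\sqrt{j_0}.
\]
For these $z$ we apply Lemma~\ref{lem:rw}(b) with $\lambda=\beta$ in \eqref{mrca}. By Lemma~\ref{lem:rw}(a) and \eqref{tail}, the other $z$ contribute a fraction $O(\exp(-\delta j^{1/4}))$. Since $\gamma^je^{j\psi(\beta)+\beta y}=e^{-\beta d_j}e^{\beta m_k}$, we obtain uniformly
\begin{equation}\label{local}
P_j\sim A_k\,E_n(k+1)^\nu\,\frac{\exp(-v^2t_j^2/(2\sigma^2))}{\sqrt{2\pi\sigma^2j_0}},\qquad A_k=\alpha(\beta)\,e^{\beta m_k}L_k(\beta).
\end{equation}
By Lemma~\ref{lem:laplace} we have $c\le A_k\le C$, and $A_k\to vC^*$ under Assumption~\ref{as:conv}.

\textbf{3. Step}: summation.

The points $t_j$ have spacing $j_0^{-1/2}$. By \eqref{envelope}, the indices left out in the second step contribute at most $\eta E_nN^\nu$ for large $n$, where $\eta\to0$ as $B\to\infty$ and $\eps\to0$. Next,
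\[
n-j_0=\frac{y-x_cn}{v}+O(\log n).
\]
Passing to subsequences, we may therefore assume that $(n-j_0)/\sqrt n\to t\in(-\infty,\infty]$.

Suppose first that $t=\infty$. Then $\Xi_n(y)\sim E_nN^\nu$, and $k+1\sim N$ for $|t_j|\le B$. The Gaussian factors in \eqref{local} form a Riemann sum, which tends to $1/v$ as first $n\to\infty$ and then $B\to\infty$.

Suppose now that $t<\infty$. Then $j_0\sim n$ and $N\asymp\sqrt n$, and
\[
\Xi_n(y)\sim E_n\,n^{\nu/2}\,\E[(t+\sigma\xi/v)_+^\nu]\asymp E_nN^\nu .
\]
For $|t_j|\le B$ we have $k+1=(t-t_j+o(1))\sqrt n$. So the sum of the expressions in \eqref{local}, divided term by term by $A_kE_nn^{\nu/2}$, is a Riemann sum. As $n\to\infty$, and then $B\to\infty$ and $\eps\to0$, it tends to
\[
\int_{-\infty}^t(t-s)^\nu\,\frac{e^{-v^2s^2/(2\sigma^2)}}{\sqrt{2\pi\sigma^2}}\,ds=\frac1v\,\E[(t+\sigma\xi/v)_+^\nu].
\]
In both cases, all limit points of $\P^*(M_n\le y)/\Xi_n(y)$ lie between $v^{-1}\liminf A_k$ and $v^{-1}\limsup A_k$. This proves both claims.
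\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Integrating \eqref{mrca} against $\lambda e^{-\lambda y}dy$ and summing over $k$ gives
\[
\E^*[e^{-\lambda M_n}]\,e^{-n(\psi(\lambda)-\rho)}=\sum_{k=0}^n\frac{\pi_k}{\pi_n}\,\omega_k(\lambda).
\]
By Lemma~\ref{lem:laplace}(a), the limit $\Phi(\lambda)$ exists, is finite and equals $\sum_{k\ge0}\pi_k\omega_k(\lambda)$. It is at least $\pi_1\omega_1(\lambda)$, which is positive because $\P^*(Z_1\ge2)>0$.

Now let $\lambda=\lambda(y_n/n)$, so that $y=-n\psi'(\lambda)+O(1)$, and put $\Delta_n=\gamma^n\P(S_n\le y)$. By Lemma~\ref{lem:rw} and \eqref{mrca}, for $0\le k\le n$,
\begin{equation}\label{dom}
P_{n-k}\le C\Delta_n\,\omega_k(\lambda)\sqrt{\frac{n+1}{n-k+1}}.
\end{equation}
Moreover, if $k+|z|=o(\sqrt n)$ and $z\in\mathbb L_k$, then Lemma~\ref{lem:rw}(b) gives
\begin{equation}\label{ratio}
\P(S_{n-k}\le y-z)\sim e^{-k\psi(\lambda)-\lambda z}\,\P(S_n\le y).
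\end{equation}

\textbf{1. Case}: $x<x_c$.

Here $\lambda$ eventually stays in a compact subset of $(\beta,\lambda_+)$. Fix $k$. In \eqref{mrca} we use \eqref{ratio} for $|z|\le n^{1/4}$ and Lemma~\ref{lem:rw}(a) for the other $z$. The latter are negligible, because $L_k$ is finite in a neighbourhood of $\lambda(x)$. Hence $P_{n-k}/\Delta_n=\pi_k\omega_k(\lambda)+o(1)$. By \eqref{dom} and Lemma~\ref{lem:laplace}(a), we have $P_{n-k}/\Delta_n\le C\sqrt{k+1}\,e^{-ck}$ for all $k$. Summing over $k$ proves the claim.

\textbf{2. Case}: $x=x_c$.

Put $\chi_n=\chi(\lambda)$. Then $\chi_n\asymp\lambda-\beta\asymp x_c-y_n/n$, so $\chi_n\to0$ and $\chi_n\sqrt n\to\infty$. By Lemma~\ref{lem:laplace}(b), uniformly in $k$,
\[
\omega_k(\lambda)\asymp(k+1)^{\lambda\kappa}e^{-k\chi_n}.
\]
It follows that $\Phi(\lambda)\asymp\chi_n^{-1-\lambda\kappa}$, and that $\sum_{k>B/\chi_n}\omega_k(\lambda)\le\eta\,\Phi(\lambda)$ for large $n$, where $\eta\to0$ as $B\to\infty$.

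By \eqref{dom}, the indices $B/\chi_n<k\le n/2$ contribute at most $C\eta\,\Phi(\lambda)\Delta_n$. The indices $k>n/2$ contribute at most $n^Ce^{-n\chi_n/2}\Delta_n=o(\Delta_n)$. For $k\le B/\chi_n=o(\sqrt n)$ we use \eqref{ratio} if $|z-m_k|\le n^{1/4}$, and Lemma~\ref{lem:rw}(a) with \eqref{tail} otherwise. This gives $P_{n-k}=(\pi_k+o(1))\,\omega_k(\lambda)\Delta_n$, uniformly in such $k$. Summing over $k$ and letting $B\to\infty$ completes the proof.
\end{proof}

\subsection{The B\"ottcher case}
Write $\phi_n(y)=-\log\P(M_n\le y)$. In this subsection the constants $C$ depend only on the offspring law. Let $\mathbf z$ be a plan for $(n,y)$ of length $k$. We may require that the tree is $b$-ary up to generation $k$, that all steps in generation $j\le k$ are at most $z_j$, and that each of the $b^k$ subtrees has relative maximum at most $\mu_{n-k}$. This event implies $M_n\le y$, and its probability is at least $(p(b)/2)^{b^k}\prod_jF(z_j)^{b^j}$. Thus
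\begin{equation}\label{planbound}
\phi_n(y)\le\cost(\mathbf z)+Cb^k .
\end{equation}
The next lemma is a converse.

\begin{lemma}\label{lem:greedy}
Let $y<\mu_n$ and $\phi=\phi_n(y)<\infty$. There is a plan $(z_1,\dots,z_k)$ for $(n,y)$ with $b^k\le C\phi$ and
\[
\cost(z_1,\dots,z_i)\le\phi+C\sqrt{\phi\,b^i}\qquad\text{for all }i\le k.
\]
\end{lemma}
\begin{proof}
We first show that if $b\le\phi_n(y)<\infty$, then there is $z\in\R$ with
\begin{equation}\label{onestep}
b\bigl(R(z)+\phi_{n-1}(y-z)\bigr)\le\phi_n(y)+3\sqrt{b\,\phi_n(y)}.
\end{equation}
Note that $n\ge1$, as $\phi_0$ only takes the values $0$ and $\infty$. Put $s=\phi_n(y)/b\ge1$ and $\eta=\inf_z\{R(z)+\phi_{n-1}(y-z)\}$. Since $f(t)\le t^b$, we have $e^{-s}\le\P(X+M_{n-1}\le y)$. On the latter event, $R(X)+\phi_{n-1}(M_{n-1})\ge\eta$. The two summands are independent, and each is stochastically dominated by a standard exponential variable. Hence $\eta<\infty$ and $e^{-s}\le(1+\eta)e^{-\eta}$. Using $\log t\le t/2$ we get $\eta\le2s+1$, and then $\eta\le s+\log(2s+2)<s+3\sqrt s$. This proves \eqref{onestep}.

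Set $A=100b$ and $a_j=\phi_{n-j}(y-z_1-\dots-z_j)$, so that $a_0=\phi$. As long as $a_j\ge A$, we choose $z_{j+1}$ according to \eqref{onestep}, which gives
\begin{equation}\label{iter}
bR(z_{j+1})+ba_{j+1}\le a_j\bigl(1+3\sqrt{b/a_j}\bigr).
\end{equation}
In particular $a_{j+1}\le0.65\,a_j$. The procedure stops at some $l\le n$ with $a_l<A$. By geometric decay, $\sum_{j<l}a_j^{-1/2}\le C$, so \eqref{iter} implies $b^ja_j\le C\phi$ for $j\le l$. We deduce $b^l\le C\phi$, from $a_{l-1}\ge A$ if $l\ge1$ and from $\phi>\log2$ if $l=0$. Multiplying \eqref{iter} by $b^j$ and summing, we obtain for $i\le l$
\[
\sum_{j=1}^ib^jR(z_j)\le\phi+3\sum_{j<i}b^j\sqrt{ba_j}\le\phi+C\sqrt{\phi\,b^i}.
\]

It remains to reach the median. Let $\eps=e^{-A}/5$, and choose $z_*$ with $\P(X<z_*)\le\eps\le F(z_*)$. Suppose that $u=\P(M_{n'}\le y')\in[e^{-A},1/2)$. Then $n'\ge1$, and $f(t)\le t^2$ gives
\[
\P(M_{n'-1}\le y'-z_*)\ge\P(X+M_{n'-1}\le y')-\eps\ge\sqrt u-\eps\ge1.2\,u .
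\]
So after appending at most $C$ copies of $z_*$ to $(z_1,\dots,z_l)$, we arrive at a plan. Its length $k$ satisfies $b^k\le C\phi$. Finally, $R(z_*)\le C$ and $\sum_{j\le i}b^j\le2b^i\le C\sqrt{\phi\,b^i}$, which gives the bound on the cost.
\end{proof}

The error terms in \eqref{planbound} and Lemma~\ref{lem:greedy} come mainly from the last few generations of a plan. If $X$ is unbounded below, these generations can be removed at little cost.

\begin{lemma}\label{lem:shorten}
Assume the hypotheses of Theorem~\ref{thm:boettcher}(b), and let $K,\eps>0$ and $r\in\N$. There is $k_0$, not depending on $(n,y)$, with the following property. If $\mathbf z$ is a plan for $(n,y)$ of length $k\ge k_0$ with $\cost(\mathbf z)\le Kb^k$, then there is a plan $\mathbf z'$ for $(n,y)$ of length $k-r$ with
\[
\cost(\mathbf z')\le\cost(z_1,\dots,z_{k-r})+\eps b^k .
\]
\end{lemma}
\begin{proof}
We have $R(z_{k-i})\le Kb^i$. Hence $z_{k-i}\ge-s_i$, for numbers $s_i\ge0$ that depend only on $i$, $K$, $b$ and $F$. Put
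\[
D=s_0+\dots+s_{r-1}+r\sup_n(\mu_{n+1}-\mu_n)_+ .
\]
Every sequence of length $k-r$ with sum $z_1+\dots+z_{k-r}-D$ is a plan for $(n,y)$.

Fix an integer $N\ge2bK/\eps$. Since $R$ is finite everywhere, we can choose integers $r=i_0<i_1<\dots<i_N$ such that
\[
b^{-i_{l+1}}R(-s_{i_l}-D)\le\eps/2\qquad\text{for }0\le l<N.
\]
Let $k_0=i_N+1$. By the pigeonhole principle there is $l<N$ such that, with $j'=k-i_{l+1}$ and $j''=k-i_l$,
\[
\sum_{j'\le j<j''}b^jR(z_j)\le Kb^k/N .
\]
Set $z'_{j'}=z_{j''}-D$, and $z'_{j+1}=z_j$ for $j'\le j<j''$. Leave the other entries of $(z_1,\dots,z_{k-r})$ unchanged. This lowers the sum by $D$, and raises the cost by at most
\[
b^{j'}R(-s_{i_l}-D)+bKb^k/N\le\eps b^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boettcher}]
(a) Since $y<\mu_n$, every plan has length $k\ge1$, so its cost is at least $b^k$. The upper bound therefore follows from \eqref{planbound}. The lower bound follows from Lemma~\ref{lem:greedy} with $i=k$.

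(b) Write $J=J_n(y_n)$ and $\phi=\phi_n(y_n)$. Both are finite, because $R$ is finite. Plans of bounded cost have bounded length, and their entries are bounded below. As the increments of $\mu_n$ are bounded above, $\mu_n-y_n\to\infty$ forces $J\to\infty$. By (a), also $\phi\to\infty$. Fix $\eps\in(0,1)$ and $r$ with $b^{-r}\le\eps$.

For the upper bound, take a plan of cost at most $J+1$, and let $k$ be its length. If $b^k\le\eps(J+1)$, then \eqref{planbound} gives $\phi\le(1+C\eps)(J+1)$. Otherwise the cost is at most $b^k/\eps$, and Lemma~\ref{lem:shorten} applies for large $n$. It provides a plan of length $k-r$ and cost at most $(1+\eps)(J+1)$. Since $b^{k-r}\le\eps(J+1)$, \eqref{planbound} again gives $\phi\le(1+C\eps)(J+1)$.

For the lower bound, take the plan from Lemma~\ref{lem:greedy}, and let $k$ be its length. If $b^k\le\eps\phi$, then $J\le(1+C\sqrt\eps)\phi$. Otherwise its cost is at most $C\phi\le Cb^k/\eps$, and Lemma~\ref{lem:shorten} applies for large $n$. Using $b^k\le C\phi$, we obtain
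\[
J\le\phi+C\sqrt{\phi\,b^{k-r}}+\eps b^k\le(1+C\sqrt\eps)\phi .
\]
Letting $\eps\to0$ finishes the proof.
\end{proof}

\end{document}
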